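\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Two-Dimensional Words of Least Complexity\\ and the\\ Flips that Order Their Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\tf}[1]{[\![ #1 ]\!]}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{xmp}{\bigskip\noindent{\bf Example:}\ }{\hfill$\square$\bigskip}
\newenvironment{proofof}[1]{\medskip\noindent{\em Proof of #1.}}{\qed\medskip}

\begin{document}
\maketitle

\begin{abstract}
The complexity $P(m,n)$ of a word on $\Z^2$ is the number of its distinct $m\times n$ blocks. In 2000 Berth\'e and Vuillon found uniformly recurrent non-periodic words of complexity $mn+n$. We prove that this is optimal: every such word has $P(n,n)\ge n^2+n$ for infinitely many $n$. In fact we determine all such words with $P(n,n)\le n^2+O(n)$. Each one either codes a rotation of a finite union of circles or is a product of two quasi-Sturmian words. We also answer a question of Barbieri and Labb\'e, by showing that pattern complexity characterizes Sturmian configurations in dimension $2$ and in no higher dimension.
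\end{abstract}

\section{Introduction}

A {\em word} is a map $W$ from $\Z^d$ to a finite alphabet. Its shifts are given by $(\sigma^uW)(v):=W(u+v)$, and its {\em factors} of finite shape $D$ are the restrictions of its shifts to $D$. We write $P(D)$ for the number of these factors, and $P(m,n)$ when $D$ is a rectangle with $m$ columns and $n$ rows. The word is {\em periodic} if $\sigma^uW=W$ for some $u\ne0$. It is {\em uniformly recurrent} if each factor occurs in every sufficiently large cube.

When $d=1$, a non-periodic word has at least $n+1$ factors of length $n$. The uniformly recurrent words attaining this bound are the Sturmian words, which code irrational rotations \cite{MH}. Those with $n+a$ factors of every large length $n$, for a constant $a$, are called {\em quasi-Sturmian}; see Coven \cite{Coven}.

When $d=2$, the bound predicted by Nivat's conjecture is $mn+1$. Cassaigne \cite{Cassaigne} listed the words of complexity $mn+1$, and none of them is uniformly recurrent. Berth\'e \& Vuillon \cite{BV1,BV2} constructed and described uniformly recurrent non-periodic words of complexity $mn+n$. This leaves the problem of whether such a word can have a complexity function of smaller growth. Our main result says that it cannot.

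\begin{thm}\label{thm.Bound}
Let $W$ be a uniformly recurrent non-periodic word on $\Z^2$. Then either $P(m,n)\ge mn+\min(m,n)$ for all large $m$ and $n$, or $(P(n,n)-n^2)/n$ is unbounded above. In particular,
$$P(n,n)\ge n^2+n\quad\text{for infinitely many } n.$$
\end{thm}

One cannot replace ``infinitely many'' by ``all large''; see Subsection~\ref{sub.Statement}. We obtain Theorem~\ref{thm.Bound} from a classification, which involves two families of words.

Let $G=(\R/\Z)\times H$ with $H$ a finite abelian group, and let $\theta:\Z^d\to G$ be an injective homomorphism with dense image. Let $F\subset\Z^d$ be finite and nonempty, and let $\chi$ be a right-continuous step function on $G$, with values in an alphabet, whose set of discontinuities is $\theta(F)$. For $\rho\in G$ we call
$$W(u)=\chi(\rho+\theta(u))$$
a {\em rotation word with jump set $F$}. A {\em product word} is a non-periodic word of the form $W(i,j)=\Theta(c(i),r(j))$, where $c$ and $r$ are uniformly recurrent quasi-Sturmian words and $\Theta$ is any function of two letters.

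\begin{thm}\label{thm.Classification}
A uniformly recurrent non-periodic word on $\Z^2$ satisfies $P(n,n)\le n^2+O(n)$ if and only if it is a rotation word or a product word. For every $m\times n$ rectangle $D$ with $m$ and $n$ large, a rotation word has $P(D)=|F-D|$, where $|F|\ge2$, and a product word has $P(D)=(m+a)(n+b)$, where $a,b\ge1$ are fixed integers.
\end{thm}

The earlier general lower bounds that we know of stop at $mn+1$. Kari \& Szabados \cite{KS} prove that a non-periodic word has $P(m,n)\ge mn+1$ for all but finitely many $(m,n)$. Kari \& Moutot \cite{KM}, building on Cyr \& Kra \cite{CK}, prove this for all $(m,n)$ in any subshift with no periodic word. Moutot \& Petit-Jean \cite{MP} show that this is sharp for each fixed $(m,n)$ and improve it for a class of substitutive subshifts. They leave open whether it is optimal as a function of $m$ and $n$. Since every orbit closure contains a uniformly recurrent word, the last assertion of Theorem~\ref{thm.Bound} holds for every word in a subshift with no periodic word.

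Now let $F_d:=\{0,-e_1,\dots,-e_d\}$. Up to the names of the letters, a {\em Sturmian configuration} is a rotation word with $H=0$, jump set $F_d$, and $d+1$ different letters. Barbieri \& Labb\'e \cite{BL} show that such a word satisfies
\begin{equation}\label{eq.BL}
P(S)=|F_d-S|\quad\text{for every nonempty finite connected } S\subset\Z^d,
\end{equation}
where connectedness refers to nearest neighbors. They prove the converse for uniformly recurrent words that belong to an asymptotic pair satisfying a ``flip condition''. They ask \cite[Question 1]{BL} whether it holds for all uniformly recurrent words.

\begin{thm}\label{thm.BL}
For $d=2$, every uniformly recurrent word satisfying Eq.~\eqref{eq.BL} is a Sturmian configuration, up to the names of the letters. For every $d\ge3$ this is false.
\end{thm}

Our starting point is O'Bryant's description \cite{OB} of the factors of a Sturmian word. Regarded as vectors, they are the vertices of a simplex. They can be listed so that each comes from the previous one by a single local change, and the changes take place in the order of the fractional parts $\{\alpha\},\dots,\{n\alpha\}$. We reverse this reasoning. Given one local change in a minimal subshift, we show that the factors it connects span a full-dimensional simplex. Apart from one obstruction, this forces the factors into cycles, and the cycles turn out to be ordered by a rotation.

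Section~\ref{sec.Flips} carries this out in every dimension. Section~\ref{sec.Plane} shows that a planar word of low complexity, unless it is a product, admits a local change with no obstruction. This proves Theorems~\ref{thm.Bound} and~\ref{thm.Classification}. Theorem~\ref{thm.BL} is proved in Section~\ref{sec.BL}, and Section~\ref{sec.Questions} collects some problems. Beyond standard facts on minimal systems, the only outside result we use is Lemma~\ref{lem.KS}, due to Kari and Szabados.

\section{Flips and Rotations}\label{sec.Flips}

\subsection{Introduction to Rotation Words}

Throughout, $|u|$ is the maximum norm and $B_n:=\{u\in\Z^d:|u|\le n\}$. A word is uniformly recurrent exactly when its orbit closure $X$ is minimal, and then all words in $X$ have the same factors and the same periods. If they have no period, then every shift-invariant probability measure on $X$ is non-atomic and is positive on nonempty open sets. We fix one and call it $\mu$. We will often use the following immediate consequence of uniform recurrence.

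\begin{lem}\label{lem.Breaks}
Let $X$ be minimal and non-periodic, and let $v\ne0$. There is an $L$ such that, for every $z\in X$, every cube of side $L$ contains sites $u$ and $u+v$ with $z(u)\ne z(u+v)$.
\end{lem}

A rotation word is uniformly recurrent, because each of its factors is read on a subset of $G$ with nonempty interior. Its jump set has at least two elements, because a step function on a circle cannot have exactly one discontinuity.

\begin{prop}\label{prop.Count}
A rotation word with jump set $F$ has $P(D)=|F-D|$ for every finite $D$ that contains a sufficiently large cube.
\end{prop}

\begin{proof}
If $D$ contains a large cube, then $\theta(F-D)$ meets every circle of $G$, and so cuts $G$ into $|F-D|$ half-open intervals. The pattern $(\chi(g+\theta(v)))_{v\in D}$ is constant as $g$ runs over one interval, and $\rho+\theta(\Z^d)$ meets every interval. We must show that points $g,g'$ of different intervals give different patterns.

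For any $g\ne g'$, the step functions $\chi(g+\cdot)$ and $\chi(g'+\cdot)$ differ on an open interval. Otherwise $\theta(F)$ would be invariant under $g'-g$, so that $g'-g=\theta(w)$ with $F+w=F$, and $w=0$. Hence there is a $v$ such that the letter at $v$ distinguishes all pairs near $(g,g')$. Let $\delta<1/2$ be smaller than the distance between any two discontinuities of $\chi$, different circles being at distance $1$. By compactness, any large cube distinguishes all pairs at distance at least $\delta$.

If $g,g'$ are closer than $\delta$ and lie in different intervals, then the short interval between them, say $(g,g']$, contains some $\theta(f-v)$ with $f\in F$ and $v\in D$. Its translate by $\theta(v)$ contains exactly one discontinuity of $\chi$, so the letters at $v$ differ.
\end{proof}

\subsection{Definitions}

Two words $x\ne y$ form an {\em asymptotic pair} if their {\em difference set} $F:=\{u:x(u)\ne y(u)\}$ is finite. For the rest of this section, $X$ is a minimal subshift on $\Z^d$ containing an asymptotic pair $x,y$. It is non-periodic, since a period would preserve $F$.

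By the {\em flip $u$} we mean the pair $\{\sigma^ux,\sigma^uy\}$. It is {\em inside} a set $A\subset X$ if both of its words are in $A$. The {\em boundary} of a clopen set $A$ is
$$\partial A:=\{u\in\Z^d:\text{exactly one of $\sigma^ux,\ \sigma^uy$ is in } A\}.$$
If membership in $A$ depends only on the letters in $D$, then $\partial A\subset F-D$. Thus $\partial A$ is finite. Also $\partial(\sigma^wA)=\partial A+w$.

The graph $\Gamma_D$ has the factors of shape $D$ as its vertices. For each $u\in F-D$ it has one edge, joining the distinct factors $\sigma^ux|_D$ and $\sigma^uy|_D$. We identify a factor with its cylinder set $A\subset X$, so that its degree is $|\partial A|$.

\begin{xmp}
Let $d=1$ and $\alpha=\frac{\sqrt5-1}2$. Let $x(u)=\floor{(u+1)\alpha}-\floor{u\alpha}$, and define $y$ in the same way with ceilings. Then $F=\{-1,0\}$. For $D=\{0,1,2\}$ the graph $\Gamma_D$ is the cycle
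$$110\ \overset{-2}{\longleftrightarrow}\ 101\ \overset{-1}{\longleftrightarrow}\ 011\ \overset{-3}{\longleftrightarrow}\ 010\ \overset{0}{\longleftrightarrow}\ 110.$$
This is the list of factors used in \cite{OB}, and the labels record that $\{2\alpha\}<\{\alpha\}<\{3\alpha\}$.
\end{xmp}

\begin{thm}\label{thm.Flips}
Suppose that no clopen $A\subset X$ has $|\partial A|=1$. Then every word in $X$ is a rotation word with jump set $F$. Moreover, $G,\theta,\chi$ can be chosen so that $x(u)$ and $y(u)$ are the right and left limits of $\chi$ at $\theta(u)$.
\end{thm}

We assume the hypothesis of Theorem~\ref{thm.Flips} until its proof is complete.

\subsection{From a Simplex to Arcs}

\begin{lem}\label{lem.Simplex}
For all large $n$, the graph $\Gamma_{B_n}$ has a vertex of degree $2$.
\end{lem}

\begin{proof}
Write $\tf{Q}$ for $1$ or $0$ according as $Q$ is true or false. Choose a letter $a$ for which $\phi(v):=\tf{x(v)=a}-\tf{y(v)=a}$ is not identically zero, and let $f$ be the lexicographically first point of its support. To a factor $p$ of shape $D$ attach the vector $(\tf{p(v)=a})_{v\in D}$. For $w\in D$, the vectors at the two ends of the edge $f-w$ differ by $(\phi(f-w+v))_{v\in D}$, which is $\pm1$ at $v=w$ and $0$ at all earlier $v$. These differences form a triangular matrix of determinant $\pm1$. So the vectors of the non-isolated vertices affinely span $\R^D$, and there are at least $|D|+1$ such vertices.

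The degrees add up to $2|F-D|$, which is less than $3|D|$ when $D=B_n$ and $n$ is large. Some vertex therefore has degree $1$ or $2$, and degree $1$ is excluded by hypothesis.
\end{proof}

After a shift, Lemma~\ref{lem.Simplex} provides a clopen set $A_0$ with $\partial A_0=\{0,v\}$ and $v\ne0$. Fix $A_0$ and $v$. Call a clopen set $A$ {\em small} if $A\cap\sigma^vA=\emptyset$, and call it an {\em arc} if it is small and $|\partial A|=2$. By Lemma~\ref{lem.Breaks}, all cylinders of shape $B_n$ are small when $n$ is large. So arcs exist, by Lemma~\ref{lem.Simplex} again.

\begin{lem}\label{lem.Arcs}
\mbox{}
\begin{enumerate}
\item[(i)] A nonempty small set has nonempty boundary.
\item[(ii)] If the flip $u$ is inside an arc $A$, then $A$ is the disjoint union of two arcs. The boundary of each consists of $u$ and one of the two elements of $\partial A$, and both elements occur.
\item[(iii)] If $A$ is an arc, $E$ is clopen, and no flip of $\partial E$ is inside $A$, then $A\subset E$ or $A\cap E=\emptyset$.
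\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be small and nonempty. Since $A$ contains $\sigma^ux$ for infinitely many $u$ and $\partial A$ is finite, there are flips inside $A$. Let $u$ be any one of them, and put $A':=A\cap\sigma^uA_0$ and $A'':=A\setminus A'$. The boundary of $\sigma^uA_0$ is $\{u,u+v\}$, and the flip $u+v$ is not inside $A$ because $A$ is small. So $\partial A'$ and $\partial A''$ both contain $u$, each element of $\partial A$ belongs to exactly one of them, and they contain nothing else.

If $\partial A$ were empty we would have $|\partial A'|=1$. This proves (i). If $|\partial A|=2$, then $|\partial A'|+|\partial A''|=4$ and neither term is $0$ or $1$. This proves (ii).

In (iii), the boundaries of $A\cap E$ and $A\setminus E$ partition $\partial A$. Neither has one element, so one of them is empty. By (i) the corresponding set is empty.
\end{proof}

\subsection{Proof of Theorem \ref{thm.Flips}}

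\begin{proofof}{Theorem~\ref{thm.Flips}}
By minimality, finitely many shifts of one arc cover $X$. Let $U_0$ be the union of their boundaries, and let $U\supset U_0$ be finite. Applying Lemma~\ref{lem.Arcs}(ii) repeatedly, we cover $X$ by finitely many arcs that have boundary in $U$ and have no flip of $U$ inside them. By Lemma~\ref{lem.Arcs}(iii), these arcs are the atoms of the algebra of clopen sets with boundary in $U$. We call them the $U$-atoms.

Each flip of $U$ joins two different $U$-atoms, and each atom meets two such flips. The atoms are thus arranged in disjoint cycles. Adding an element to $U$ replaces one atom by two consecutive ones.

For each cycle take a circle, and divide it into consecutive closed intervals $I(A)$ of length $\mu(A)$, one for each atom $A$. Let $\gamma_u$ be the division point corresponding to the flip $u$. As $U$ increases to $\Z^d$, subdivide the intervals accordingly. Let $G$ be the disjoint union of these circles, with different circles at distance $1$.

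Every cylinder is a union of $U$-atoms once $U$ is large. So the diameters of the atoms tend to $0$ uniformly, and since $\mu$ is non-atomic, so do their measures. We obtain a continuous surjection $\pi:X\to G$ with $\pi(A)=I(A)$ for every atom $A$. The points $\gamma_u$ are distinct and dense, and $\pi^{-1}(\gamma_u)=\{\sigma^ux,\sigma^uy\}$. Every other point of $G$ lies in only one interval at each stage, and so has only one preimage.

Distinct points $\gamma_u,\gamma_{u'}$ lie on the same circle exactly when some clopen set has boundary $\{u,u'\}$, and then their distance is the least measure of such a set. This description is shift-invariant. Hence $\gamma_u\mapsto\gamma_{u+w}$ extends to an isometry $\tau_w$ of $G$, and $\pi\sigma^w=\tau_w\pi$ by continuity. The closure of $\{\tau_w:w\in\Z^d\}$ is a compact abelian group of isometries with a dense orbit. It therefore acts transitively and, being abelian, simply transitively. This makes $G$ a group with identity $\gamma_0$, and $\theta(u):=\gamma_u$ is an injective homomorphism with dense image. The identity component is the rotation group of a circle. It is divisible and has finite index, so $G\cong(\R/\Z)\times H$ with $H$ finite.

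For $g\notin\theta(\Z^d)$, let $\chi(g)$ be the letter at the origin of $\pi^{-1}(g)$. Then
$$z(u)=\chi(\pi(z)+\theta(u))\quad\text{whenever }\pi(z)\notin\theta(\Z^d).$$
The function $\chi$ is constant on each interval belonging to $U_0\cup F$, and its two one-sided limits at $\gamma_u$ are $x(u)$ and $y(u)$. So it extends to a step function whose set of discontinuities is $\theta(F)$.

The intervals of the atoms containing $x$ shrink to $\gamma_0$ from one side, and those of the atoms containing $y$ from the other. Orient $\R/\Z$ so that the side of $x$ is the right, and take $\chi$ right-continuous. Passing to the limit in the displayed formula shows that $x(u)$ and $y(u)$ are the right and left limits of $\chi$ at $\theta(u)$. Thus every word of $X$ other than the shifts of $y$ is a rotation word. Reversing the orientation shows that the shifts of $y$ are too.
\end{proofof}

An asymptotic pair is {\em indistinguishable} if each pattern has as many occurrences in $x$ but not $y$ as in $y$ but not $x$. Such pairs are classified for $d=1$ in \cite{BLS}, and for uniformly recurrent words with the flip condition in \cite{BL}. We can now drop the flip condition.

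\begin{cor}
Let $x,y$ be an asymptotic pair on $\Z^d$, with $x$ uniformly recurrent. The pair is indistinguishable if and only if $x(u)$ and $y(u)$ are the right and left limits of $\chi$ at $\theta(u)$, for some $G,\theta,\chi$ as in the definition of a rotation word.
\end{cor}

\begin{proof}
If the pair is indistinguishable, then every factor of $y$ occurs in $x$, so $y$ lies in the orbit closure of $x$. For each clopen $A$ we have $\sum_u(\tf{\sigma^ux\in A}-\tf{\sigma^uy\in A})=0$. So $|\partial A|$ is even, and Theorem~\ref{thm.Flips} applies. Conversely, for a pair of the stated form and a cylinder $A$, this sum adds up the jumps of a real step function on $G$, and so it is $0$.
\end{proof}

\section{Planar Words of Low Complexity}\label{sec.Plane}

\subsection{Statement of Results}\label{sub.Statement}

We first show that Theorem~\ref{thm.Bound} needs its second alternative.

\begin{xmp}
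Let $q_0=1$, $q_1=2$, and $q_{k+1}=q_k^3$ for $k\ge1$. For $u\ne0$ let $W(u)$ be the parity of the largest $k$ with $u\in q_k\Z^2$, and let $W(0)=0$. For even $k$, the pattern of $W$ on $B_{q_k-1}$ recurs around every point of $q_k\Z^2\setminus q_{k+1}\Z^2$. For odd $k$ it recurs there with its central letter changed. So $W$ is uniformly recurrent and its orbit closure contains an asymptotic pair, whence $W$ is non-periodic.

Outside $q_{k+1}\Z^2$, the word $W$ agrees with a $q_k\Z^2$-periodic word. With $n=q_{k+1}$, an $n\times n$ block of $W$ is either a block of that periodic word or is determined by the position of its one altered letter. Thus $P(n,n)\le n^2+q_k^2=n^2+n^{2/3}$ for these $n$, when $k\ge1$.
\end{xmp}

In the three propositions below and their proofs, $W$ is a uniformly recurrent non-periodic word on $\Z^2$ with orbit closure $X$, and $C$ is a positive integer with
\begin{equation}\label{eq.Low}
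P(n,n)\le n^2+Cn\quad\text{for all } n\ge1.
\end{equation}
If $W$ has finitely many distinct columns, then a row is determined by finitely many of its entries. So $W$ has finitely many distinct columns if and only if it has finitely many distinct rows.

\begin{prop}\label{prop.Product}
If $W$ has finitely many distinct columns, then it is a product word, and there are integers $a,b\ge1$ with $P(m,n)=(m+a)(n+b)$ for all large $m$ and $n$.
\end{prop}

\begin{prop}\label{prop.Pair}
If $W$ has infinitely many distinct columns, then $X$ contains an asymptotic pair.
\end{prop}

\begin{prop}\label{prop.NoLeaf}
For every asymptotic pair in $X$, no clopen $A\subset X$ has $|\partial A|=1$.
\end{prop}

\begin{proofof}{Theorems~\ref{thm.Bound} and~\ref{thm.Classification}}
By these propositions and Theorem~\ref{thm.Flips}, Eq.~\eqref{eq.Low} implies that $W$ is a product word or a rotation word. Conversely, rotation words satisfy Eq.~\eqref{eq.Low} for some $C$ by Proposition~\ref{prop.Count}. So do product words, since $P(n,n)$ is at most the product of the numbers of factors of length $n$ of $c$ and $r$. The formulas for $P(D)$ come from Propositions~\ref{prop.Count} and~\ref{prop.Product}. This proves Theorem~\ref{thm.Classification}.

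Two different translates of an $m\times n$ rectangle cover at least $mn+\min(m,n)$ points. So both formulas give at least this value, and Theorem~\ref{thm.Bound} follows.
\end{proofof}

Two large $n\times n$ squares offset by $(s,t)$ cover $n^2+(|s|+|t|)n-|st|$ points. Hence the extremal words, those with $P(n,n)\le n^2+n$ for all large $n$, are exactly the rotation words whose jump set is a pair of neighboring sites.

\subsection{Product Words}

\begin{proofof}{Proposition~\ref{prop.Product}}
Taking the distinct columns and the distinct rows as two new alphabets, we can write $W(i,j)=\Theta(c(i),r(j))$, where the finite matrix $\Theta$ has no repeated row or column. Some block of $W$ has as many distinct columns and rows as $W$ does. By uniform recurrence, there is an $L$ such that every $L\times L$ block does.

Choose minimal subshifts $Y$ and $Z$ of the orbit closures of $c$ and $r$. The image of $Y\times Z$ under $\Theta$ is a closed invariant subset of $X$, and so equals $X$. We may therefore assume that $c\in Y$ and $r\in Z$. These words are non-periodic, and each of their factors of length $L$ contains every letter of its alphabet.

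Let $m,n\ge L$. In the block formed from factors $c'$ and $r'$ of lengths $m$ and $n$, two columns are equal exactly when the corresponding letters of $c'$ are equal, and likewise for rows. So $(c',r')$ and $(c'',r'')$ give the same block exactly when $c''=\alpha c'$ and $r''=\beta r'$ for permutations $\alpha,\beta$ of the alphabets with $\Theta(\alpha\,\cdot,\beta\,\cdot)=\Theta$. In such a pair, each of $\alpha,\beta$ determines the other. Let $\Sigma$ be the group of these pairs for which $\alpha Y=Y$ and $\beta Z=Z$. Distinct minimal subshifts have no long factor in common, so for large $m$ and $n$,
$$P(m,n)=\frac{p_c(m)\,p_r(n)}{|\Sigma|},$$
where $p_c$ and $p_r$ count the factors of $c$ and $r$.

The group $\Sigma$ acts freely on the factors of $c$ of each length $m\ge L$. So the strictly increasing numbers $p_c(m)$ are multiples of $|\Sigma|$, and $p_c(m)\ge|\Sigma|(m-L)$. The same holds for $r$. Thus $P(n,n)\ge|\Sigma|(n-L)^2$ for large $n$, and Eq.~\eqref{eq.Low} gives $|\Sigma|=1$. The positive integers $p_c(n)-n$ and $p_r(n)-n$ are nondecreasing, and are now bounded by Eq.~\eqref{eq.Low}. Hence they are eventually constant.
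\end{proofof}

\subsection{Counting Blocks in a Strip}

Put $\nabla_v:=\sigma^v-1$. The following is proved in \cite[Section 3]{KS}.

\begin{lem}[Kari \& Szabados]\label{lem.KS}
If $\psi:\Z^2\to\Z$ takes finitely many values and the family $(\sigma^u\psi)_{u\in\Z^2}$ is linearly dependent, then $\nabla_{v_1}\cdots\nabla_{v_k}\psi=0$ for some nonzero vectors $v_1,\dots,v_k$.
\end{lem}

Call $\psi:\Z^2\to\Z$ {\em local} if, for some finite $D$, the value $\psi(u)$ depends only on $\sigma^uW|_D$.

\begin{lem}\label{lem.Free}
Some local function has linearly independent shifts.
\end{lem}

\begin{proof}
Suppose not. Name the letters by integers, and take $\nabla_{v_1}\cdots\nabla_{v_k}W=0$ with $k$ least. Since $W$ is non-periodic, $k\ge2$. If $w$ is a common multiple of $v$ and $v'$, and $\psi$ is bounded, then $\nabla_v\nabla_{v'}\psi=0$ implies $\nabla_w^2\psi=0$ and hence $\nabla_w\psi=0$. So two parallel factors can be merged into one, and no two $v_i$ are parallel.

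Let $\psi_1$ and $\psi_2$ be the local functions obtained from $W$ by applying all the $\nabla_{v_i}$ except the first and the second, respectively. Then $\psi_1$ has period $v_1$. It has no period parallel to $v_2$, since merging would then reduce $k$. The lattice $\Lambda:=\Z v_1+\Z v_2$ has finitely many cosets, so for some $u_1$ we have $\psi_1(u_1+iv_1+jv_2)=\eta_1(j)$ with $\eta_1$ non-periodic. Similarly $\psi_2(u_2+iv_1+jv_2)=\eta_2(i)$ with $\eta_2$ non-periodic.

The local function $\psi:=\sigma^{u_1}\psi_1\cdot\sigma^{u_2}\psi_2$ equals $\eta_2(i)\eta_1(j)$ on $\Lambda$. By Lemma~\ref{lem.KS} it is annihilated by a product of operators $\nabla_w$, and on passing to multiples we may take each $w$ in $\Lambda$. So the shifts of $(i,j)\mapsto\eta_2(i)\eta_1(j)$ are dependent. But a finitely valued two-sided sequence satisfying a linear recurrence is periodic. Hence the shifts of $\eta_1$ are independent, as are those of $\eta_2$, and therefore so are their tensor products. This is a contradiction.
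\end{proof}

\begin{lem}\label{lem.Strip}
There are integers $s,K\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] $P(n,n)\ge(n-s)^2$ for $n>s$.
\item[(ii)] For each $n$, we have $P(m,n)\le(n+K)m$ for all large $m$. Consequently $P(m+1,n)-P(m,n)\le n+K$ for infinitely many $m$.
\item[(iii)] Item (ii) also holds with the two coordinates exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_{m,n}$ be the space of real functions of $u\in\Z^2$ that depend only on the $m\times n$ block of $W$ with lower left corner $u$. Its dimension is $P(m,n)$. A shift of the function from Lemma~\ref{lem.Free} lies in some $V_{s+1,s+1}$. For $m,n>s$, the space $V:=V_{m,n}$ contains $(m-s)(n-s)$ of its shifts, which gives (i).

Let $T:=\sigma^{e_1}$ and $\delta:=\dim(V+TV)-\dim V$. The space $V+TV+\dots+T^kV$ has dimension at most $\dim V+k\delta$, and it contains $k(n-s)$ independent shifts. Letting $k\to\infty$ gives $\delta\ge n-s$. As $V+TV\subset V_{m+1,n}$, we get $P(m+1,n)-P(m,n)\ge n-s$. Symmetrically, $P(m,n+1)-P(m,n)\ge m-s$. For $s<n\le m$ it follows that
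$$P(m,n)\le P(m,m)-(m-n)(m-s)\le(n+C+s)m.$$
For $n\le s$ use $P(m,n)\le P(m,s+1)$. So $K=C+2s+1$ works in (ii), and by symmetry in (iii).
\end{proof}

\subsection{Finding an Asymptotic Pair}

As in \cite{BoyleLind,CK}, we begin with two words that agree on a half-plane. To confine their differences we need a form of the Morse--Hedlund argument for sequences with possibly infinitely many values.

\begin{lem}\label{lem.Word}
Let $R$ be a map from $\Z$ to any set, and let $M\ge0$ and $t\ge2M+2$ be integers. Suppose that for all large $n$ there are at most $n+M$ distinct blocks among
$$\big(R(j),\dots,R(j+n-1)\big),\qquad -n<j\le t.$$
Then $R$ takes only finitely many values on some half-line.
\end{lem}

\begin{proof}
We may assume that $R$ takes infinitely many values. The $n+t$ listed blocks are the blocks of length $n$ in the restriction $w$ of $R$ to $(-n,t+n)$. Let $p(k)$ count the distinct blocks of length $k$ in $w$. For large $n$ we have $p(1)\ge M+2$ and $p(n)\le n+M$. So $p(k+1)\le p(k)$ for some $k<n$.

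Form the directed graph whose vertices are the blocks of length $k$ in $w$, each block of length $k+1$ being an edge from its prefix to its suffix. This graph is connected and has no more edges than vertices. So it has at most one cycle, even when directions are ignored. The word $w$ traces a walk in it, and the walk repeats a vertex because $t>M$. Hence there is a directed cycle, of length $q_n$ say. The walk follows this cycle during one unbroken stretch, and visits each other vertex only once. The stretch spells out an interval $I_n\subset(-n,t+n)$ on which $R$ has period $q_n$.

A block of length $n$ that is not contained in $I_n$ passes through a vertex off the cycle, and so occurs only once in $w$. If $N$ blocks are contained in $I_n$, then $\min(N,q_n)$ of them are distinct. Thus $n+t-N+\min(N,q_n)\le n+M$. This forces $N\ge q_n+t-M$, that is,
$$|I_n|\ge n+q_n+t-M-1.$$
Both $I_n$ and $I_{n+1}$ lie in an interval of $2n+t+1$ integers, so
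$$|I_n\cap I_{n+1}|\ge q_n+q_{n+1}+t-2M-2\ge q_{n+1}.$$
Every value taken on $I_{n+1}$ is therefore already taken on $I_n$. The union of the $I_n$, for large $n$, is an infinite interval on which $R$ takes finitely many values.
\end{proof}

\begin{lem}\label{lem.Rows}
Suppose that $x,y\in X$ agree on $\{(i,j):i<0\}$ and differ in infinitely many rows. Then $W$ has finitely many distinct columns.
\end{lem}

\begin{proof}
Say that $j$ and $j'$ are {\em $h$-equivalent} if, for some integer $a$,
\begin{equation}\label{eq.Equiv}
x(i+a,j'+l)=x(i,j+l)\quad\text{for $0\le l<h$ and all sufficiently negative $i$.}
\end{equation}
Consider those $j$ for which $x$ and $y$ differ in one of the rows $j,\dots,j+h-1$. Cut these $h$ rows just before the first column in which they differ. In the resulting left-infinite strip, the last $m$ columns form a block with at least two extensions to the right, for every $m$. Inequivalent $j$ give different strips, and hence different blocks once $m$ is large. By Lemma~\ref{lem.Strip}(ii), these $j$ fall into at most $h+K$ classes.

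Fix $h$, and let $R(j)$ be the $h$-class of $j$. The block $(R(j),\dots,R(j+n-1))$ is determined by the $(n+h-1)$-class of $j$. Choose rows $j_0$ and $j_0+t$ in which $x$ and $y$ differ, with $t\ge2(h+K)+2$. For $n\ge t$ and $j_0-n<j\le j_0+t$, the interval $[j,j+n)$ contains one of these two rows. So Lemma~\ref{lem.Word} applies to $R(j_0+\cdot)$ with $M=h+K$, and some half-line meets only finitely many $h$-classes. One of the two directions serves for infinitely many $h$, and hence for all $h$. After a reflection, we may assume that for every $h$ the integers $j\ge0$ fall into finitely many $h$-classes.

Among the limit points of $\sigma^{(-i,0)}x$ as $i\to\infty$, choose a word $z$ that is uniformly recurrent under the horizontal shift. Whenever Eq.~\eqref{eq.Equiv} holds, the same identity holds for $z$ and all $i\in\Z$. Let a {\em band} of height $h$ be any horizontal shift of $h$ consecutive rows of $z$ with nonnegative indices. Up to horizontal shift, there are finitely many bands of each height. In particular the periodic bands of height $1$ have a common period. By Lemma~\ref{lem.Breaks}, there is then an $h_0$ such that no band of height $h_0$ has a horizontal period.

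Let a {\em fork} be a pair of bands of height $h_0+1$ that differ in the top row and only there. The relative shift of the two bands is determined by their lower $h_0$ rows, so there are finitely many forks up to a common shift. The top rows of a fork are shifts of two rows of $z$. By the choice of $z$, the positions where they differ have bounded gaps. Thus there is an $m_0$ such that the top rows of every fork differ somewhere in any $m_0$ consecutive columns.

By Lemma~\ref{lem.Strip}(iii) there are arbitrarily large $n\ge h_0$ with
$$P(m_0,n+1)-P(m_0,n)\le m_0+K.$$
For such an $n$, pick $n$-equivalent integers $0\le j<j'$. Then for some $a$, the identity $z(\cdot+a,j'+l)=z(\cdot,j+l)$ holds for $0\le l<n$. By Lemma~\ref{lem.Breaks} it fails for some $l\ge n$. The $n$ rows just below the first failure form a band $S$ with two upward extensions, whose top $h_0+1$ rows are a fork. Every $m_0\times n$ block of $S$ therefore has at least two upward extensions. So $S$ has at most $m_0+K$ distinct blocks of this size, and hence at most $m_0+K$ distinct columns. Any given factor of $W$ occurs in $S$ when $n$ is large, so $W$ has at most $m_0+K$ distinct columns.
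\end{proof}

\begin{proofof}{Proposition~\ref{prop.Pair}}
Suppose that no two words of $X$ agree on $\{(i,j):i<0\}$. By compactness there is an $L$ such that the letters in $[-L,-1]\times[-L,L]$ determine the letter at the origin. Working column by column gives $P(n,n)\le P(L,(2L+1)n)$. The right side is $O(n)$ by Lemma~\ref{lem.Strip}(iii), contrary to Lemma~\ref{lem.Strip}(i).

So some $x\ne y$ in $X$ agree on this half-plane. By Lemma~\ref{lem.Rows} they differ in finitely many rows, and so they also agree on a lower half-plane. Since $W$ has infinitely many distinct rows, Lemma~\ref{lem.Rows} with the coordinates exchanged shows that they differ in finitely many columns.
\end{proofof}

\subsection{Flips at a Single Site}

It remains to remove the obstruction in Theorem~\ref{thm.Flips}. Step 3 below passes from local periods to global ones, in the spirit of \cite{EKM,QZ}.

\begin{proofof}{Proposition~\ref{prop.NoLeaf}}
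Suppose that $\partial A=\{0\}$. The map $z\mapsto(\tf{\sigma^uz\in A})_u$ takes $X$ onto a minimal binary subshift, which satisfies Eq.~\eqref{eq.Low} with a larger $C$. It takes the asymptotic pair to two words differing only at the origin. So we may assume that $X$ is binary and that $x,y\in X$ have $F=\{0\}$. As before, the presence of this pair makes $X$ non-periodic.

For each site of $B_n$, the graph $\Gamma_{B_n}$ has exactly one edge that changes the letter there, and this edge changes nothing else. Thus $\Gamma_{B_n}$ is a forest with $P(B_n)-|B_n|$ components. Enlarging $C$ again, this number is at most $Cn$ for all $n\ge1$. Write $z\sim_nz'$ if $z|_{B_n}$ and $z'|_{B_n}$ lie in the same component. Restriction takes an edge to an edge or a vertex, so
\begin{equation}\label{eq.Restrict}
z\sim_nz'\ \text{ and }\ k+|w|\le n\quad\Longrightarrow\quad\sigma^wz\sim_k\sigma^wz'.
\end{equation}
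Let $\Lambda_n:=\{v:\sigma^vz\sim_nz\text{ for all }z\in X\}$. These are subgroups of $\Z^2$, and $\Lambda_{n+1}\subset\Lambda_n$.

\medskip\noindent{\em Step 1. On each set $S=(u+\Lambda_n)\cap B_n$, each $z\in X$ is constant with at most one exception.}

Let $Q$ be a class of $\sim_n$. It is clopen and $\Lambda_n$-invariant. So for a letter $b$, the sets $E_w:=\{z\in Q:z(w)=b\}$ with $w\in S$ all have the same measure. Choose $b$ so that this measure is at most $\mu(Q)/2$. It suffices to show that the $E_w$ are disjoint, and we may assume they are nonempty. Then $E_w$ and $Q\setminus E_w$ are the two subtrees left when the edge changing the letter at $w$ is removed from the tree $Q$. For $w\ne w'$, it follows that $E_w$ and $E_{w'}$ are disjoint, or cover $Q$, or are strictly nested. Nonempty clopen sets have positive measure. So the third case is impossible, and in the second case the two sets are disjoint.

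\medskip\noindent{\em Step 2. For each $v\ne0$ and all large $n$, no $z\in X$ has $\sigma^vz\sim_nz$.}

Otherwise, by compactness, some $z$ satisfies this relation for every $n$. The set of such $z$ is closed, and it is shift-invariant by Eq.~\eqref{eq.Restrict}. So it is $X$, and $v\in\Lambda_n$ for all $n$. Only $O(n)$ cosets of $\Z v$ meet $B_n$. By Step 1, only $O(n)$ sites $u\in B_n$ have $x(u+v)\ne x(u)$, contrary to Lemma~\ref{lem.Breaks}.

\medskip\noindent{\em Step 3. For $0<\eps\le\frac15$ and all large $n$, the group $\Lambda_n$ contains two independent vectors of norm at most $k:=\floor{\eps n}$.}

Let $z\in X$. One class of $\sim_{3n}$ contains $\sigma^uz$ for at least $(k+1)^2/(3Cn)\ge(k+1)\eps/(3C)$ sites $u\in[0,k]^2$. For two of these sites, Eq.~\eqref{eq.Restrict} gives $\sigma^{u'-u}z\sim_{2n}z$. By Step 2 they are more than $6C/\eps$ apart when $n$ is large, uniformly in $z$. A line then contains at most $1+k\eps/(6C)$ of them, so they are not collinear. We obtain independent vectors $a,b$ of norm at most $k$ with $\sigma^az\sim_{2n}z\sim_{2n}\sigma^bz$.

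Let $\kappa(u)$ be the $\sim_n$-class of $\sigma^ux$. Taking $z=\sigma^{u_0}x$, we see that for every $u_0$ there are independent $a,b$ of norm at most $k$ with
\begin{equation}\label{eq.Local}
\kappa(u+a)=\kappa(u)=\kappa(u+b)\quad\text{whenever }|u-u_0|\le n.
\end{equation}
Let $v$ be either of the two vectors belonging to $u_0=0$, and call $u$ {\em bad} if $\kappa(u+v)\ne\kappa(u)$. Suppose that $u_0$ is a bad site of least norm, so that $|u_0|>n$. Let $a,b$ be its vectors. Since $5k\le n$, Eq.~\eqref{eq.Local} shows that if $u$ is bad and $|u-u_0|\le3k$, then $u\pm a$ and $u\pm b$ are bad.

Write $w:=-2k\,u_0/|u_0|=\lambda a+\lambda'b$ with $\lambda,\lambda'$ real. As $t$ runs from $0$ to $1$, round $t\lambda$ and $t\lambda'$ to nearest integers, changing one at a time. This gives a path from $u_0$ with steps $\pm a,\pm b$ that stays within $k$ of $u_0+tw$. All its sites are bad, and the last has norm at most $|u_0+w|+k=|u_0|-k$. This is a contradiction. So no site is bad, and since the orbit of $x$ is dense, $v\in\Lambda_n$.

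\medskip\noindent{\em Step 4. The contradiction.}

By Step 3, the index of $\Lambda_n$ is $o(n^2)$. Also, for $n\ge n_0$, every coset of $\Lambda_{n+1}$ meets $B_n$ in at least three sites. For such $n$, let $\xi_n(u)$ be the majority letter of $x$ on $(u+\Lambda_n)\cap B_n$, which exists by Step 1. On $(u+\Lambda_{n+1})\cap B_n$, the word $x$ differs from $\xi_n(u)$ at most once and from $\xi_{n+1}(u)$ at most once. Hence $\xi_{n+1}=\xi_n$. So $x$ differs from the fixed periodic word $\xi_{n_0}$ at no more than $[\Z^2:\Lambda_n]=o(n^2)$ sites of $B_n$. This contradicts Lemma~\ref{lem.Breaks}, applied to a period of $\xi_{n_0}$.
\end{proofof}

\section{Sturmian Configurations}\label{sec.BL}

\subsection{The Plane}

In \cite{BL}, Sturmian configurations are written as
$$W(u)=\sum_{i=1}^d\big(\floor{\alpha_i+u\cdot\alpha+\rho}-\floor{u\cdot\alpha+\rho}\big),$$
or in the same way with ceilings, where $\alpha\in(0,1)^d$ and $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$. This codes $\rho+u\cdot\alpha$ by the $d+1$ intervals of $\R/\Z$ with endpoints $0,-\alpha_1,\dots,-\alpha_d$, and the ceilings correspond to reversing the circle. So it agrees with the description in the introduction.

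\begin{proofof}{Theorem~\ref{thm.BL} for $d=2$}
For $n\ge2$ the set $S=B_n\setminus F_2$ is connected, and $F_2-S$ omits the point $0$ of $F_2-B_n$. By Eq.~\eqref{eq.BL}, $P(S)<P(B_n)$. So two factors of shape $B_n$ differ only within $F_2$. By compactness, the orbit closure of $W$ contains an asymptotic pair with difference set $F\subset F_2$. In particular $W$ is non-periodic.

Since $P(n,n)=n^2+2n$, Proposition~\ref{prop.NoLeaf} and Theorem~\ref{thm.Flips} show that $W$ is a rotation word with jump set $F$. By Proposition~\ref{prop.Count}, $F-D=F_2-D$ for large squares $D$. None of the three squares $f-D$, with $f\in F_2$, is covered by the other two, so $F=F_2$.

No circle carries exactly one discontinuity, so all three discontinuities lie on the circle containing $\theta(0)$. Hence all of $\theta(\Z^2)$ lies on this circle, and $H=0$. The three intervals are pairwise adjacent, and so they carry three different letters.
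\end{proofof}

\subsection{Higher Dimensions}

Four or more discontinuities can be shared between two circles, and this leads to a counterexample.

\begin{proofof}{Theorem~\ref{thm.BL} for $d\ge3$}
Choose $b_1,\dots,b_d$ so that $1,b_1,\dots,b_d$ are linearly independent over $\Q$ and
$$|b_1-0.25|<0.01,\qquad|b_2-0.8|<0.01,\qquad|b_i-0.1|<0.01\quad(i\ge3).$$
Let $G=(\R/\Z)\times(\Z/2\Z)$. Define $\theta(-e_i)=\beta_i$, where $\beta_i:=(b_i,1)$ for $i=1,2$ and $\beta_i:=(b_i,0)$ for $i\ge3$. Then $\theta$ is injective and has dense image. The set $J:=\theta(F_d)$ has at least two points on each circle, and cuts $G$ into $d+1$ half-open intervals. Let $\chi$ give each interval its own letter, and put $W:=\chi\circ\theta$.

This word is uniformly recurrent. No letter occurs both at a site with $u_1+u_2$ even and at a site with $u_1+u_2$ odd. In a Sturmian configuration every letter occurs in every coset of every subgroup of finite index. So $W$ is not one, however its letters are named.

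We claim that, on each circle, $J$ and $J+\beta_i$ either share a point or contain interlacing pairs of points. They share $\beta_i$, which accounts for one circle. If $i\ge3$, the other is circle $1$, where
$$b_1<b_1+b_i<b_2<b_2+b_i<1.$$
If $i\le2$, the other is circle $0$. There $J$ contains $0$ and $b_3$, while $J+\beta_i$ contains $b_1+b_2$ and $2b_i$, and the fractional parts satisfy
$$0<\{b_1+b_2\}<b_3<\{2b_i\}.$$
This proves the claim.

Let $S$ be nonempty, finite and connected. The sets $J_v:=J-\theta(v)$, for $v\in S$, together cut $G$ into $|F_d-S|$ intervals. As in Proposition~\ref{prop.Count}, we must show that interior points $g,g'$ of different intervals give different patterns on $S$. This is clear if they lie on different circles. Otherwise they divide their circle into two open intervals, each containing a cut point. Suppose that the patterns agree. Since the letters at $v$ agree, the points of $J_v$ on this circle all lie in one of these two open intervals. By the claim, neighboring sites $v$ select the same one. As $S$ is connected, all the cut points on the circle lie in the same open interval, a contradiction. So $W$ satisfies Eq.~\eqref{eq.BL}.
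\end{proofof}

\section{Unanswered Questions}\label{sec.Questions}

Theorem~\ref{thm.Flips} holds in every dimension, but our proofs of Propositions~\ref{prop.Pair} and~\ref{prop.NoLeaf} are planar. If a minimal subshift on $\Z^d$ contains two words that differ at a single site, must $\limsup P(B_n)/|B_n|$ exceed $1$? A positive answer would imply that every uniformly recurrent solution of Eq.~\eqref{eq.BL} is a rotation word.

We have used the bound $P(n,n)\le n^2+O(n)$ in full. Which uniformly recurrent non-periodic words satisfy only $P(n,n)=n^2+o(n^2)$?

The first example of Section~\ref{sec.Plane} falls below $n^2+n$ on long stretches of values of $n$. How sparse can the set of $n$ with $P(n,n)\ge n^2+n$ be?

\end{document}
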